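\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand\E{\mathbb{E}}
\newcommand\Z{\mathbb{Z}}
\newcommand\PP{\mathbb{P}}
\newcommand\eps{\varepsilon}
\newcommand\supp{\operatorname{supp}}

\begin{document}

\title{Narrow three-term progressions in thin sets of primes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Tao and Ziegler showed that a subset of the primes up to $N$ of fixed positive relative density contains progressions whose step is at most a power of $\log N$. For three-term progressions we show that this remains true down to relative density $\exp(-c_\eps(\log\log N)^{1/20})$, with step at most $\log^{3+\eps}N$. The density is optimal apart from the exponent $1/20$, which cannot exceed $1/2$, and the bound on the step is the one recently obtained by Shao for fixed density. The main ingredient is a relative Kelley--Meka theorem with quasipolynomial dependence on the pseudorandomness of the majorant.
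\end{abstract}

\section{Introduction}

\subsection{Previous results}

Write $[N]:=\{1,\dots,N\}$, let $\PP$ be the set of primes, and let $\pi(N):=|[N]\cap\PP|$. The density which forces a three-term progression in the integers is now known to be quasipolynomial.

\begin{theorem}[Behrend \cite{behrend}, Kelley--Meka \cite{km}]\label{kmthm}
For large $M$, the greatest density of a subset of $[M]$ with no progression $a,a+r,a+2r$, $r>0$, lies between $\exp(-C\log^{1/2}M)$ and $\exp(-c\log^{1/12}M)$, where $C,c>0$ are absolute constants.
\end{theorem}

The exponent $1/12$ has since been raised (see e.g.\ \cite{bs2}), and the preprint \cite{openai} gives an upper bound of the same shape for every length. Applied to the primes in $[N]$, Theorem \ref{kmthm} produces progressions of step $\exp((\log\log N)^{O(1)})$. Behrend's example shows that an argument using only the density of the primes cannot reach step $\log^{O(1)}N$. Tao and Ziegler reached it by transference.

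\begin{theorem}[Narrow progressions in the primes \cite{tz}]\label{tzthm}
Fix $\delta>0$ and integer polynomials $P_1,\dots,P_k$ with a common constant term. There is an $L$ such that, for large $N$, every $A\subset[N]\cap\PP$ with $|A|\geq\delta\pi(N)$ contains $a+P_1(r),\dots,a+P_k(r)$ for some $a$ and some $0<r<\log^LN$.
\end{theorem}

They later made $L$ independent of $\delta$ \cite{tz2}. For arithmetic progressions, Shao obtained the exponent $(k-1)2^{k-2}$ in \cite{shao1}, and $k2^{k-3}+\eps$ for $k\geq3$ in \cite{shao2}; the latter is $3+\eps$ when $k=3$. In all of these results $\delta$ is fixed. Densities tending to zero have been studied when the step is unrestricted, for instance in \cite{green}, \cite{hdr}, \cite{tw}.

We ask how small $\delta$ may be in Theorem \ref{tzthm} when $k=3$ and the $P_i$ are linear. Thus we fix integers $0=b_1<b_2<b_3$, and by a \emph{progression of step $r$} we mean a triple $a+b_1r,a+b_2r,a+b_3r$ with $r>0$. The constants $C,c>0$ and all implied constants may depend on $b_2,b_3$. Combining Behrend's example with the deletion argument of \cite[Proposition 1]{tz} gives the following limitation.

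\begin{proposition}\label{lower}
Let $N$ be large and $0<\delta\leq c$. There is a set $A\subset[N]\cap\PP$ with $|A|\geq\delta\pi(N)$ and with no progression of step at most $\exp(c\log^2(1/\delta))\log^2N$.
\end{proposition}

\begin{proof}
The middle term of a progression is a fixed convex combination of the other two, so Behrend's construction applies. Carried out in $[1,q/b_3)$ for a large prime $q$, it gives a set $E\subset\Z/q\Z$ of density at least $\exp(-C\log^{1/2}q)$ that contains all three $a+b_ir$ only if $q\mid r$. Choose $\log q\asymp\log^2(1/\delta)$ so that this density is at least $2\delta$. Some translate of $E$ contains the residues of at least $2\delta\pi(N)$ primes in $[N]$.

The upper bound sieve \cite[Theorem 5.7]{hr} shows that $[N]\cap\PP$ contains $O((r/\varphi(r))^2N/\log^3N)$ progressions of step $r$. Summing over the multiples $r\leq M$ of $q$ gives $O(MN/(q\log^3N))$, which is at most $\delta\pi(N)$ when $M=c\delta q\log^2N$. Now delete one element from each of these progressions.
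\end{proof}

\subsection{Main new result}

We show that a quasipolynomial dependence on $\delta$ is also sufficient.

\begin{theorem}[Narrow progressions in thin sets of primes]\label{main}
Let $N$ be sufficiently large depending on $b_2,b_3$, let $0<\delta\leq1$, and suppose that
$$M:=\exp\Big(C\log^{20}\frac{\log\log N}{\delta}\Big)\log^3N$$
is at most $N$. Then every $A\subset[N]\cap\PP$ with $|A|\geq\delta\pi(N)$ contains a progression of step at most $M$.
\end{theorem}

For fixed $\delta$ we have $M=\log^{3+o(1)}N$, so the case $k=3$ of Shao's theorem is included. Let $\Delta(N,M)$ be the largest value of $|A|/\pi(N)$ over sets $A\subset[N]\cap\PP$ with no progression of step at most $M$. Solving for $\delta$ in Proposition \ref{lower} and Theorem \ref{main}, we find that the primes obey the same law as the integers.

\begin{corollary}\label{cor}
Let $\eps>0$, let $N$ be large depending on $\eps$, and let $\log^{3+\eps}N\leq M\leq N$. Then
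$$\exp(-C\log^{1/2}M)\leq\Delta(N,M)\leq\exp(-c_\eps\log^{1/20}M).$$
In particular, $\Delta(N,\log^LN)=\exp(-(\log\log N)^{\Theta(1)})$ for every fixed $L>3$.
\end{corollary}

The proofs in \cite{tz}, \cite{shao1}, \cite{shao2} replace $A$ by a bounded non-negative model. The general dense model theorems \cite{gowers}, \cite{rttv} require a pseudorandomness error which is exponentially small in terms of the accuracy sought. At scale $M$ they therefore give accuracy no better than a negative power of $\log M$, which is far too coarse for Corollary \ref{cor}. We instead run the Kelley--Meka density increment, in the form given by Bloom and Sisask \cite{bs}, on the sparse set itself.

The Fourier-analytic steps of that argument need only a signed model bounded in $L^2$; models bounded in $L^2$ were used earlier by Helfgott and de Roton \cite{hdr}. The difficulty is the sifting step, which intersects many translates of the set, since here such intersections are typically empty. Jaber, Liu, Lovett, Ostuni and Sawhney \cite{corners} showed how to sift relative to a majorant by densifying with high moments, in the spirit of \cite{cfz}, and we borrow this idea. Their theorem requires the error to be smaller than a large power of the density of the majorant, which fails at our scale. In Section \ref{sift-sec} we prove a version with no such requirement. The exponent $3$ comes from Shao's trace argument \cite{shao2}, which we use with cycles of growing length.

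\begin{remark}
Theorem \ref{main} falls short of the expected truth in two ways. We do not reach the power $\log^2N$ suggested by Proposition \ref{lower} and conjectured, up to $o(1)$ in the exponent, in \cite{tz}. We also prove nothing about longer or non-linear progressions.
\end{remark}

\section{Preliminary reductions}

We work in $X:=\Z/H\Z$ for a prime $H$, and write $\int_X$ and $\|\cdot\|_s$ for the integral and the $L^s$ norm with respect to the uniform probability measure. The symbol $\E_Y$ denotes the average over a set $Y$, and $\mu_Y:=\frac H{|Y|}1_Y$. We put
$$F*F'(z):=\E_{x\in X}F(x)F'(z-x),\qquad F\circ F'(z):=\E_{x\in X}F(x+z)F'(x).$$
Fourier coefficients are defined by $\hat F(\chi):=\int_XF\overline\chi$, and their norms are taken with counting measure. The norm $\|F\|_{\mathcal A}:=\|\hat F\|_1$ is submultiplicative and dominates $\|F\|_\infty$. Both $\|F*F'\|_{\mathcal A}$ and $\|F\circ F'\|_{\mathcal A}$ are at most $\|F\|_2\|F'\|_2$.

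Given $\nu:X\to[0,\infty)$, write $\bar\nu:=\nu+1$. A \emph{copy} of $\nu$ is a function $x\mapsto\nu(\kappa x+t)$ with $\kappa,t\in X$ and $\kappa\neq0$.

\begin{definition}\label{pseudo}
Let $0<\gamma<1$. We call $\nu$ \emph{$\gamma$-pseudorandom} if the following hold.
\begin{itemize}
\item[(a)] $\|\bar\nu\|_\infty^2\leq\gamma H$, and $\bar\nu\circ\bar\nu(h)\leq100$ for all $h\neq0$.
\item[(b)] For all copies $\nu_1,\nu_2,\nu_3$ of $\nu$ and all complex functions with $|F_i|,|F_i'|\leq\bar\nu_i$,
$$\Big|\int_X(\nu_3-1)(F_1*F_2)(F_1'*F_2')\Big|\leq\gamma.$$
\end{itemize}
\end{definition}

Every character satisfies $\chi=\chi*\chi$, so (b) implies that
\begin{equation}\label{fourier}
\Big|\int_X(\nu'-1)F\Big|\leq\gamma\|F\|_{\mathcal A}
\end{equation}
for every copy $\nu'$ and every $F$. In particular $\int_X\bar\nu\leq3$.

\begin{theorem}[Relative Kelley--Meka theorem]\label{relative}
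Let $V\geq\log H$ be sufficiently large, and put $\ell:=\log V$ and $\gamma:=\exp(-\ell^{20})$. Let $\nu$ be $\gamma$-pseudorandom, and let $0\leq f\leq\nu$ with $\int_Xf\geq1/V$. Then there are $a\in X$ and an integer $0<r\leq H/(5b_3)$ such that $f(a+b_ir)>0$ for $i=1,2,3$.
\end{theorem}

Now let $N,\delta,A,M$ be as in Theorem \ref{main}. Set
$$V_0:=\delta^{-1}\log\log N,\qquad V:=V_0^8,\qquad\gamma:=\exp(-\log^{20}V),$$
and choose a prime $H$ between $\gamma^{-10}\log^3N$ and $2\gamma^{-10}\log^3N$. Then $\log H\leq4V_0\leq V$, and $H\leq M\leq N$ if the constant $C$ is large enough.

\begin{proposition}[A pseudorandom window]\label{window}
There are an integer $n$, a $\gamma$-pseudorandom function $\nu$, and a function $0\leq f\leq\nu$ with $\int_Xf\geq1/V$ which is supported on $\{1\leq h<H/2:n+h\in A\}$.
\end{proposition}

These two statements imply Theorem \ref{main}. Indeed, the triple given by Theorem \ref{relative} lies in $[1,H/2)$ and has $0<b_3r\leq H/5$, so it does not wrap around, and its translate by $n$ is a progression in $A$. We prove Proposition \ref{window} in the next section, and Theorem \ref{relative} in the three sections after that.

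\section{The enveloping sieve}

Suppose first that $V_0>\log^{1/6}N$. Then $|A|\gg N/V_0^7$, so some interval of $(H-1)/2$ integers contains at least $H/V$ elements of $A$. Proposition \ref{window} then holds with $\nu=1$ and $f$ an indicator function.

Henceforth assume $V_0\leq\log^{1/6}N$. Since we can afford to lose powers of $\log H$ in the density, we need no $W$-trick and can use a pure sieve. Put
$$m:=\lceil\log H\rceil,\qquad K:=6m,\qquad w:=H^{2K},\qquad R:=N^{1/(4K^2)}.$$
As $K\ll\log^{1/6}N$, we have $w<R$. Let $\mathcal S$ be the set of integers with no prime factor $q\in(w,R]$, and let $p:=\prod_{w<q\leq R}(1-1/q)$. By Mertens' theorem $p\asymp K^4/\log N$. Hence
\begin{equation}\label{pbound}
1\leq p\log N\ll V_0^4,\qquad D:=p^3H\geq\gamma^{-10}.
\end{equation}
Choose $n$ uniformly at random from $[N]$.

\begin{lemma}[Limited independence]\label{indep}
Let $j\leq K$ and let $h_1,\dots,h_j\in[H]$ be distinct. The probability that every $n+h_i$ lies in $\mathcal S$ is $p^j+O(H^{-K})$.
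\end{lemma}

\begin{proof}
Each prime $q\in(w,R]$ forbids exactly $j$ residue classes for $n$. The probability that $n$ lies in a forbidden class for each of $s$ given primes is $\prod(j/q)+O(K^s/N)$. Apply the Bonferroni inequalities, truncated at $s=K^2$, both to these events and to independent events of probabilities $j/q$. Since $\sum j/q\leq K\log\log N\leq K^2/18$, the required probability is
$$\prod_{w<q\leq R}\Big(1-\frac jq\Big)+O\Big(\frac{(K^2/18)^{K^2}}{(K^2)!}+\frac{(KR)^{K^2}}N\Big).$$
The error is $O(e^{-K^2}+N^{-1/2})=O(H^{-K})$, and the product is $p^j(1+O(K^2/w))$.
\end{proof}

Identify $X$ with $[H]$, and define the random function $\nu(h):=p^{-1}1_{\mathcal S}(n+h)$. By Lemma \ref{indep}, the expectation of a product of at most $K$ factors $\nu(h)\pm1$ agrees, up to an error
\begin{equation}\label{modelerr}
O\big((2/p)^KH^{-K}\big)=O(H^{-3m}),
\end{equation}
with its expectation in the \emph{independent model}, where the $p\nu(h)$ are independent Bernoulli variables of mean $p$.

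\begin{lemma}\label{whp}
The function $\nu$ is $\gamma$-pseudorandom with probability $1-O(H^{-2})$.
\end{lemma}

\begin{proof}
The first part of (a) follows from \eqref{pbound}. For the second, fix $h\neq0$ and expand $(\bar\nu\circ\bar\nu(h))^{3m}$ as the average of $\prod_{j\leq3m}\bar\nu(x_j)\bar\nu(x_j+h)$. Given the earlier variables, the pair $\{x_j,x_j+h\}$ meets an earlier pair for $O(m)$ values of $x_j$; in that case bound its factor by $4/p^2$. The other factors are independent in the model and have mean $4$. Thus the expectation is at most $(4+O(m/p^2H))^{3m}+O(H^{-3m})\leq5^{3m}$. By Markov's inequality and the union bound, (a) fails with probability at most $H\cdot20^{-3m}\leq H^{-2}$. Note that (a) implies $(\int_X\bar\nu)^2=\int_X\bar\nu\circ\bar\nu\ll1$.

We turn to (b). Write $\nu_i(x)=\nu(\sigma_i(x))$ with $\sigma_i$ an invertible affine map. The integral in (b) equals
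\begin{equation}\label{expand}
\E_{h,x,y\in X}\,(\nu_3(x+y)-1)F_1(x)F_1'(x+h)F_2(y)F_2'(y-h).
\end{equation}
For given $h$, call $y$ \emph{exceptional} if the map $\sigma_3(\cdot+y)$ equals $\sigma_1$ or $\sigma_1(\cdot+h)$. Call $x$ exceptional if $\sigma_3(x+\cdot)$ equals $\sigma_2$ or $\sigma_2(\cdot-h)$. Each variable has at most two exceptional values. When (a) holds, exceptional $y$ contribute $O(1/D)$ to \eqref{expand}, as one sees by bounding $\nu_3-1,F_2,F_2'$ by $2/p$. Exceptional $x$ are treated symmetrically. The terms with $h=0$ also contribute $O(1/D)$, on bounding $\nu_3-1,F_1',F_2'$ by $2/p$.

Fix $h\neq0$, and let $u(x):=\bar\nu_1(x)\bar\nu_1(x+h)$ and $v(y):=\bar\nu_2(y)\bar\nu_2(y-h)$. Let $T$ be the matrix
$$T(x,y):=H^{-1}u(x)^{1/2}(\nu_3(x+y)-1)v(y)^{1/2},$$
indexed by the non-exceptional $x$ and $y$. Under (a), both $u$ and $v$ have mean at most $100$, so the rest of the average over $x,y$ in \eqref{expand} is at most $100\|T\|_{\rm op}$ in magnitude. There are at most $H^7$ choices of $\sigma_1,\sigma_2,\sigma_3,h$, and $D^{-1/8}\leq\gamma^{5/4}$. It is therefore enough to show that $\|T\|_{\rm op}>D^{-1/8}$ with probability $O(H^{-9})$.

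With $x_0:=x_{2m}$, we have
$$\|T\|_{\rm op}^{2m}\leq\operatorname{tr}(TT^*)^m=\E_{x_1,\dots,x_{2m}\in X}\prod_{j\text{ odd}}u(x_j)\prod_{j\text{ even}}v(x_j)\prod_{j=1}^{2m}(\nu_3(x_{j-1}+x_j)-1),$$
where tuples with an exceptional entry are given weight zero. Each term evaluates $\nu$ at $6m$ \emph{sites} in $X$. Assign to step $j$ the two sites of $u(x_j)$ or $v(x_j)$ and, if $j\geq2$, the \emph{edge site} $\sigma_3(x_{j-1}+x_j)$. One site is left unassigned.

Call step $j$ \emph{stale} if one of its sites coincides with another site belonging to a step $\leq j$. Once non-exceptional $x_1,\dots,x_{j-1}$ are fixed, the sites of step $j$ are distinct invertible affine functions of $x_j$. Hence at most $18m$ values of $x_j$ make the step stale.

Suppose that exactly $s$ steps are stale. The sites of the other steps are pairwise distinct, and there are at most $3s+1$ further sites. Since $\bar\nu(x)^k$ has expectation at most $2^kp^{1-k}$ in the independent model, the term has expectation at most $2^{6m}p^{-3s-1}$ in magnitude there. Moreover, this expectation vanishes unless each edge site of a non-stale step coincides with one of the further sites. That forces $2m-1-s\leq3s+1$, or $s\geq(m-1)/2$. Summing over the possible sets of stale steps and using \eqref{modelerr}, we bound the expected trace by
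$$2^{8m}p^{-1}(18m/D)^{(m-1)/2}+O(H^{-3m})\ll HD^{-2m/5},$$
where we used $m\ll V_0=D^{o(1)}$ and $D\leq H$. Markov's inequality bounds the probability in question by $O(HD^{-3m/20})=O(H^{-9})$.
\end{proof}

Let $A':=A\cap(\sqrt N,N]$. Then $A'\subset\mathcal S$ and $|A'|\gg\delta N/\log N$. Put $f(h):=p^{-1}1_{A'}(n+h)$ for $1\leq h<H/2$, and $f(h):=0$ otherwise, so that $0\leq f\leq\nu$. As $H\leq\sqrt N$, the expectation of $\int_Xf$ is $\gg\delta/(p\log N)\gg V_0^{-5}$. The values of $n$ for which $\nu$ is not $\gamma$-pseudorandom contribute only $O(p^{-1}H^{-2})\leq1/V$ to this expectation. So some other $n$ has $\int_Xf\geq1/V$, and Proposition \ref{window} follows.

\section{Signed models}

The primes play no further part. In this section $\nu$ is $\gamma$-pseudorandom and $\nu_1,\nu_2,\nu_3$ are any copies of it.

\begin{lemma}[Approximation in $L^2$]\label{model}
For $i=1,2$, let $F_i$ be real with $|F_i|\leq\bar\nu_i$. There are real functions $\tilde F_i$ with $\|\tilde F_i\|_2^2\leq2\|F_i\|_1$ such that
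$$\|F_i\circ F_i-\tilde F_i\circ\tilde F_i\|_2\ll\gamma^{1/8},\qquad\int_X\bar\nu_3\,(F_1*F_2-\tilde F_1*\tilde F_2)^2\ll\gamma^{1/4}.$$
\end{lemma}

\begin{proof}
Write $F=F_i$. Let $\mathcal F$ be the convex hull of the real parts of the functions $G*G'$ with $|G|\leq\bar\nu_i$ and $|G'|\leq1$. For $\psi\in\mathcal F$, property (b) gives $\int_X\bar\nu_i\psi^2\leq2\|\psi\|_2^2+\gamma$. By Cauchy--Schwarz,
$$\int_XF\psi\leq(2\|F\|_1)^{1/2}\|\psi\|_2+(3\gamma)^{1/2}.$$
The minimax theorem now gives $\tilde F$ with $\|\tilde F\|_2^2\leq2\|F\|_1\leq6$ such that $E:=F-\tilde F$ satisfies $|\int_XE\psi|\leq(3\gamma)^{1/2}$ for all $\psi\in\mathcal F$. In particular $\|\hat E\|_\infty\ll\gamma^{1/2}$.

By (a), $|F\circ F|\leq100$ away from $0$, while $F\circ F(0)=\|F\|_2^2\ll(\gamma H)^{1/2}$. Thus $\|\hat F\|_4^4=\|F\circ F\|_2^2\ll1$. Separating the value at $0$ also gives
$$\Big|\sum_\chi\overline{\hat E}\,\hat F|\hat F|^2\Big|=\Big|\int_XE\cdot\big(F*(F\circ F)\big)\Big|\ll\gamma^{1/2}+H^{-1}\|F\|_2^3\|E\|_2\ll\gamma^{1/2}.$$
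The sum on the left differs from $\|\hat E\|_4^4$ by
$$O\Big(\|\hat E\|_\infty\sum_\chi|\hat{\tilde F}|\big(|\hat F|^2+|\hat{\tilde F}|^2\big)\Big)=O(\gamma^{1/2}),$$
by Cauchy--Schwarz. Hence $\|\hat E\|_4\ll\gamma^{1/8}$.

Parseval's identity and H\"older's inequality now give the first claim, and also $\|\Gamma\|_2\ll\gamma^{1/8}$ for $\Gamma:=F_1*F_2-\tilde F_1*\tilde F_2$. Since $\|\tilde F_1*\tilde F_2\|_{\mathcal A}\leq6$, the function $\Gamma$ is a linear combination of convolutions allowed in (b), with coefficients of total size at most $7$. Therefore $\int_X\nu_3\Gamma^2\leq\|\Gamma\|_2^2+49\gamma$, which gives the second claim.
\end{proof}

\begin{corollary}[High moments]\label{moments}
Let $F_1,F_2$ be real with $|F_1|\leq\bar\nu_1$ and $|F_2|\leq1$. For every function $W$ and every integer $n\geq1$,
$$\Big|\int_X(\nu_3-1)W(F_1*F_2)^n\Big|\ll n6^n\gamma^{1/8}\|W\|_{\mathcal A}.$$
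\end{corollary}

\begin{proof}
Both $F_1*F_2$ and $\tilde F_1*\tilde F_2$ are bounded by $6$. By Lemma \ref{model} and Cauchy--Schwarz, replacing the former by the latter changes the integral by an acceptable amount. Then apply \eqref{fourier}.
\end{proof}

\section{The density increment}

Let $V,\ell,\gamma,\nu,f$ be as in Theorem \ref{relative}, and suppose for contradiction that its conclusion fails. Put $\eta:=10^{-6}$. Call a quantity \emph{moderate} if it is at most $\exp(O(\ell^{35/2}))$, and \emph{negligible} if it is $O(\exp(-c\ell^{20}))$. A negligible quantity remains so after multiplication by $O(\ell^2)$ moderate ones. By (a), $1/H$ is negligible.

A \emph{Bohr set} of rank $d\geq1$ is a set $B=\{x\in X:|1-\chi_j(x)|\leq\rho\text{ for }j\leq d\}$, where the $\chi_j$ are characters. Replacing $\rho$ by $\tau\rho$ defines $B_\tau$. The set $B$ is \emph{regular} if $\big||B_{1+\tau}|-|B|\big|\leq100d|\tau||B|$ whenever $|\tau|\leq1/(100d)$. We use two standard facts, for which see the appendix of \cite{bs}: some $B_\tau$ with $\tau\in[1/2,1]$ is regular, and $|B_\tau|\geq\tau^{O(d)}|B|$ for $\tau\leq1/2$. Multiplication by a non-zero $\kappa\in X$ takes $B$ to a Bohr set $\kappa B$, preserving rank, size and regularity.

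Let $Z$ be a translate of a Bohr set of rank $d\leq\ell^{14}$. It is an intersection of $d$ arithmetic progressions in $X$, so $\|1_Z\|_{\mathcal A}\leq(C\log H)^d$ is moderate. By \eqref{fourier}, for every copy $\nu'$,
\begin{equation}\label{bohr}
\int_X(\nu'-1)1_Z\quad\text{is negligible.}
\end{equation}
In particular, $\E_Z\nu'\leq2$ if $H/|Z|$ is moderate.

\begin{proposition}[Density increment]\label{increment}
Let $B$ be a regular Bohr set of rank $d\leq\ell^{14}$ and size at least $\exp(-\ell^{35/2})H$, contained in $[-H/(10b_3),H/(10b_3)]$. Then there is a regular Bohr set $B^*\subset B$, of rank at most $d+O(\ell^{12})$ and size at least $\exp(-O(d\ell^3+\ell^{15}))|B|$, such that
$$\|f*\mu_{B^*}\|_\infty\geq(1+\eta)\|f*\mu_B\|_\infty.$$
\end{proposition}

This implies Theorem \ref{relative}. Start from a regular Bohr set of rank one and size $\gg H$ in the given interval, and iterate. For $O(\ell)$ steps the rank stays $O(\ell^{13})$ and the size stays at least $\exp(-O(\ell^{17}))H$, so the hypotheses persist. But $\|f*\mu_B\|_\infty$ is at least $1/V$ initially and at most $2$ throughout, by \eqref{bohr}, which is a contradiction.

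The proof of Proposition \ref{increment} has two inputs. The first is due to Schoen and Sisask \cite[Theorem 5.4]{ss}; we quote it in the form of \cite[Theorem 17]{bs}.

\begin{theorem}[Almost periodicity]\label{ap}
Let $B^1,B^2$ be regular Bohr sets of rank $d$, and let $Q\geq2$. Let $Y_1\subset B^1$, and let $Y_2$ be a subset of a translate of $B^2$, both of relative density at least $e^{-Q}$. Let $S\subset X$ with $|S|\leq2|B^1|$. Then there is a regular Bohr set $B^\dagger\subset B^2$, of rank at most $d+O(Q^4)$ and size at least $\exp(-O((d+Q^4)(Q+\log d)))|B^2|$, such that
$$\big|\E_{y_1\in Y_1,\,y_2\in Y_2,\,y\in B^\dagger}\big(1_S(y_1-y_2+y)-1_S(y_1-y_2)\big)\big|\leq10^{-3}.$$
\end{theorem}

The second input is proved in the next section. The point is that its conclusion does not involve $\|\nu\|_\infty$.

\begin{proposition}[Relative sifting]\label{sift}
Let $Z_1,Z_2$ be translates of Bohr sets of rank at most $\ell^{14}$, with each $H/|Z_j|$ moderate. Let $0\leq g\leq2V\nu'$ for a copy $\nu'$ of $\nu$, and let $\beta>0$ satisfy $|\supp g-Z_1|\leq2\beta H$. Put $\phi:=\beta^{-1}g\circ g$ and $\phi_*:=\min(\phi,20V)$. Suppose that $\E_{Z_1\times Z_2}(\phi-\phi_*)(y_1-y_2)$ is negligible, and that
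$$\E_{Z_1\times Z_2}\,\phi_*(y_1-y_2)^J\geq1.08^J$$
for an integer $1\leq J\ll\ell$. Then there are sets $Y_j\subset Z_j$, of relative density at least $\exp(-O(\ell^3))$, such that $\phi(y_1-y_2)\geq1.04$ for a proportion at least $0.992$ of the pairs in $Y_1\times Y_2$.
\end{proposition}

\begin{proof}[Proof of Proposition \ref{increment}]
Put $\alpha:=\|f*\mu_B\|_\infty\geq1/V$ and $\tau:=V^{-3}$. Choose regular Bohr sets
$$B':=B_{\tau_1},\qquad B'':=B'_{\tau_2},\qquad B''':=B''_{\tau_3},\qquad\tau_j\in[\tau^2/2,\tau^2].$$
Each has size at least $\exp(-O(d\ell))|B|$. Let $\beta:=|B'|/H$ and $\omega:=\mu_{B''}*\mu_{B''}*\mu_{B'''}*\mu_{B'''}$. Then $\omega$ is a probability density supported on $B'_\tau$, we have $\hat\omega\geq0$, and $\|\omega\|_{\mathcal A}\leq H/|B'''|$ is moderate. By regularity and \eqref{bohr}, every copy $\nu'$ satisfies
\begin{equation}\label{boundary}
\sum_{x\in B\setminus B_{1-2b_3\tau}}\bar\nu'(x)\leq V^{-2}|B|,
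\end{equation}
and the same holds with $B'$ in place of $B$.

\smallskip
\emph{Step 1: localization.} Represent the elements of $X$ by their residues of least absolute value, and let $r_0$ be the largest element of $B_\tau$. It is positive, since $B_\tau$ is symmetric and $|B_\tau|>1$. Set
$$\kappa_1:=b_2b_3,\qquad\kappa_2:=b_2(b_2-b_3),\qquad\kappa_3:=b_3(b_2-b_3).$$
For $t\in X$ define $f_i(z):=f(t+b_ir_0+\kappa_iz)$, and let $\nu_i\geq f_i$ be the corresponding copy of $\nu$. Put $\alpha_i:=\E_{B'}f_i$ for $i=1,2$, and $\alpha_3:=\int_X\omega f_3$.

We may assume that $\alpha_i\leq(1+\eta)\alpha$ for every $t$ and $i$, as otherwise one of $\kappa_1B'$, $\kappa_2B'$, $\kappa_3B'''$ serves as $B^*$. Now average $t$ over a translate of $B$ on which $f$ has mean $\alpha$. The shifts $b_ir_0+\kappa_iz$ with $z\in B'$ lie in $B_{2b_3\tau}$, so \eqref{boundary} shows that each $\alpha_i$ has average at least $(1-\eta)\alpha$. Fix $t$ with $\alpha_1+\alpha_2+\alpha_3\geq3(1-\eta)\alpha$. Then
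$$\frac1{2V}\leq(1-5\eta)\alpha\leq\alpha_i\leq2\qquad(i=1,2,3).$$

For $i=1,2$ let $g_i:=f_i1_{B'}/\alpha_i$ and $h_i:=g_i-1_{B'}$. We claim that $g_1*g_2$ vanishes on $\supp f_3$. Indeed, if $z_1,z_2\in B'$, then $f_1(z_1),f_2(z_2),f_3(z_1+z_2)$ are the three values $f(a+b_ir)$, where
$$a=t+\kappa_1z_1,\qquad r=r_0-b_3z_1+(b_2-b_3)z_2.$$
The integers $3b_3z_j$ have absolute value less than $H/2$ and lie in $B_\tau$, so $3b_3|z_j|\leq r_0$. Hence $0<r<2r_0\leq H/(5b_3)$, and one of the three values must vanish.

By \eqref{boundary} for $B'$, the functions $\beta^{-1}g_i*1_{B'}$ and $\beta^{-1}1_{B'}*1_{B'}$ take values in $[1-\eta,1]$ on $B'_\tau$. As $B'$ is symmetric, it follows that on $B'_\tau$ we have
\begin{equation}\label{balanced}
\big|\beta^{-1}(g_1*g_2-h_1*h_2)-1\big|\leq2\eta,\qquad\big|\beta^{-1}(g_i\circ g_i-h_i\circ h_i)-1\big|\leq2\eta.
\end{equation}

\smallskip
\emph{Step 2: a large moment.} The functions $\alpha_ih_i/2$ are dominated by $\bar\nu_i$ and have $L^1$ norm at most $\alpha_i\beta$. Apply Lemma \ref{model} to them and rescale. This gives models $\tilde h_i$ for $h_i$ with $\|\tilde h_i\|_2^2\leq8\beta/\alpha_i\leq16V\beta$. Thus
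$$\Theta:=\beta^{-1}\tilde h_1*\tilde h_2\qquad\text{and}\qquad\Theta_i:=\beta^{-1}\tilde h_i\circ\tilde h_i$$
have $\|\cdot\|_{\mathcal A}$ norm at most $16V$, and $\int_X\nu_3\omega(\Theta-\beta^{-1}h_1*h_2)^2$ is negligible.

By \eqref{balanced}, $\beta^{-1}h_1*h_2\leq-0.9$ on the support of $f_3\omega$. Therefore $|\Theta|\geq1/2$ on a set carrying at least half of the mass $\alpha_3$ of $f_3\omega$. With $P:=2\lceil\ell\rceil$, we obtain $\int_X\nu_3\omega\Theta^P\geq2^{-P}/(4V)$. By \eqref{fourier} we may remove $\nu_3$ at negligible cost, so $\int_X\omega\Theta^P\geq4^{-P}$.

We now follow \cite{km}, \cite{bs}. Since $\hat\omega\geq0$, $\hat\Theta_i\geq0$ and $|\hat\Theta|^2=\hat\Theta_1\hat\Theta_2$, Fourier expansion and Cauchy--Schwarz give
$$\int_X\omega\Theta^P\leq\Big(\int_X\omega\Theta_1^P\Big)^{1/2}\Big(\int_X\omega\Theta_2^P\Big)^{1/2}.$$
Fix $i\in\{1,2\}$ with $\int_X\omega\Theta_i^P\geq4^{-P}$. The same positivity shows that every moment $\int_X\omega\Theta_i^j$ is non-negative. Hence, with $J:=8P$,
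$$\int_X\omega(1+\Theta_i)^J\geq\binom{8P}P4^{-P}\geq2^P\geq1.09^J.$$

Put $g:=g_i$ and define $\phi,\phi_*$ as in Proposition \ref{sift}. The function $E:=|\beta^{-1}h_i\circ h_i-\Theta_i|$ has negligible $L^2$ norm by Lemma \ref{model}. From \eqref{balanced} and $|\Theta_i|\leq16V$ we have, on $B'_\tau$,
$$0\leq\phi-\phi_*\leq E,\qquad|\phi_*-1-\Theta_i|\leq2\eta+\min(E,40V).$$
The $L^J(\omega)$ norm of $\min(E,40V)$ is at most $\eta$, because its $J$th power is negligible. So $\int_X\omega\phi_*^J\geq1.08^J$.

\smallskip
\emph{Step 3: the increment.} By the definition of $\omega$, there is $s\in B''+B'''$ such that the moment hypothesis of Proposition \ref{sift} holds for $Z_1:=B''$ and $Z_2:=B'''+s$. Since $Z_1-Z_2\subset B'_\tau$, the average of $\phi-\phi_*$ is negligible. Also $\supp g-Z_1\subset B'_{1+\tau}$ has size at most $2\beta H$. Let $Y_1,Y_2$ be the sets provided by that proposition.

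The set $S:=\{z\in Z_1-Z_2:\phi(z)\geq1.04\}$ has size at most $2|B''|$. Theorem \ref{ap} with $Q=O(\ell^3)$ gives a regular Bohr set $B^\dagger\subset B'''$, of the required rank and size, such that
$$\E_{y_1\in Y_1,\,y_2\in Y_2,\,y\in B^\dagger}\,\phi(y_1-y_2+y)\geq1.04\cdot0.991\geq1.02.$$
Since $g\geq0$ and $\int_Xg=\beta$, the left-hand side is at most $\|g*\mu_{B^\dagger}\|_\infty\leq\alpha_i^{-1}\|f*\mu_{\kappa_iB^\dagger}\|_\infty$. As $1.02\alpha_i\geq(1+\eta)\alpha$, we may take $B^*:=\kappa_iB^\dagger$.
\end{proof}

\section{Relative sifting}\label{sift-sec}

Only Proposition \ref{sift} is left to prove. A \emph{density} on $Z_j$ is a non-negative function $v$ on $Z_j$ with $\E_{Z_j}v=1$. For densities $v_1,v_2$ on $Z_1,Z_2$ and a function $\Psi$ on $X$, write
$$\Psi[v_1,v_2]:=\E_{y_1\in Z_1,\,y_2\in Z_2}\Psi(y_1-y_2)v_1(y_1)v_2(y_2).$$
We say that $\Psi$ is \emph{$(\Lambda,n)$-spread} if $\Psi[v_1,v_2]\leq\Lambda(R_1R_2)^{1/n}$ whenever the $v_j$ are densities bounded by constants $R_j$.

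In the next two lemmas, $2\leq n\ll\ell^2$ is an integer, $\Lambda\geq1$, and $\Psi$ is a $(\Lambda,n)$-spread function with $0\leq\Psi\leq(20V)^J$. Since $(20V)^J=\exp(O(\ell^2))$, we have
\begin{equation}\label{trivial}
R^{1/n}\geq(20V)^J\qquad\text{whenever }R\geq\exp(\ell^5).
\end{equation}
We first show that spreadness extends to sparse densities.

\begin{lemma}[Densification]\label{densify}
Let $\nu''$ be a copy of $\nu$, and let $u_j\leq R_j\bar\nu''$ be densities on $Z_j$, where $R_j\geq1$. Then $\Psi[u_1,u_2]\leq\Lambda(V^2R_1R_2)^{1/n}$.
\end{lemma}

\begin{proof}
We treat one variable at a time. Let $u\leq R\bar\nu''$ be a density on one of $Z_1,Z_2$, with $R\geq1$, and let $Z$ be the other set. Averaging $\Psi(y_1-y_2)$ against $u$ gives a function $0\leq\psi\leq(20V)^J$ of the remaining variable. Suppose that $\Lambda'\geq R^{1/n}$, and that $\E_Zv\psi\leq\Lambda'\|v\|_\infty^{1/n}$ for every density $v$ on $Z$. We claim that
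\begin{equation}\label{onevar}
\E_Zu'\psi\leq\Lambda'(VR')^{1/n}
\end{equation}
for every density $u'\leq R'\bar\nu''$ on $Z$ with $R'\geq1$.

By \eqref{trivial} we may assume that $R\leq\exp(\ell^5)$. Taking $v$ uniform on a level set shows that $\psi\geq s\Lambda'$ on a proportion at most $s^{-n}$ of $Z$. Hence
$$\E_Z(\psi/\Lambda')^n\leq1+nJ\log(20V)\ll\ell^4.$$
Now $\psi$ is a moderate multiple of a convolution as in Corollary \ref{moments}, and $\|\mu_Z\|_{\mathcal A}$ is moderate. Thus $\E_Z(\nu''-1)\psi^n$ is negligible, and so $\E_Z\bar\nu''\psi^n\leq V(\Lambda')^n$. Jensen's inequality gives
$$(\E_Zu'\psi)^n\leq\E_Zu'\psi^n\leq R'V(\Lambda')^n,$$
which is \eqref{onevar}.

Apply this first with $u$ an arbitrary density $v_2$ on $Z_2$, with $R=\|v_2\|_\infty$ and $\Lambda'=\Lambda R^{1/n}$. This yields $\Psi[u_1,v_2]\leq\Lambda(VR_1\|v_2\|_\infty)^{1/n}$. Then apply it with $u=u_1$, $R=R_1$ and $\Lambda'=\Lambda(VR_1)^{1/n}$.
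\end{proof}

\begin{lemma}[One sifting step]\label{step}
For all densities $v_j\leq R_j$ on $Z_j$,
$$(\phi\Psi)[v_1,v_2]\leq\Lambda(V^5R_1R_2)^{1/n}\,\phi[v_1,v_2]^{1-1/n}.$$
\end{lemma}

\begin{proof}
For $x\in X$ put $d_j(x):=\E_{y\in Z_j}g(x+y)v_j(y)$. By \eqref{bohr}, $d_j(x)\leq4VR_j$. When $d_j(x)>0$, the function $u_{j,x}(y):=g(x+y)v_j(y)/d_j(x)$ is a density on $Z_j$, bounded by $4VR_j/d_j(x)$ times the copy $\nu'(x+\cdot)$. Expanding $\phi$ and using Lemma \ref{densify}, we obtain
\begin{align*}
(\phi\Psi)[v_1,v_2]&=\beta^{-1}\E_{x\in X}\,d_1(x)d_2(x)\Psi[u_{1,x},u_{2,x}]\\
&\leq\Lambda(16V^4R_1R_2)^{1/n}\beta^{-1}\int_X(d_1d_2)^{1-1/n}.
\end{align*}
The support of $d_1$ has measure at most $2\beta$, and $\beta^{-1}\int_Xd_1d_2=\phi[v_1,v_2]$. H\"older's inequality finishes the proof.
\end{proof}

\begin{proof}[Proof of Proposition \ref{sift}]
Choose an integer $m$ with $J\leq m\ll\ell$ and $V^{5/m}\leq1+\eta$, and put $\theta:=1/(4m^2)$. For non-empty $Y_j\subset Z_j$ write $\delta_j:=|Y_j|/|Z_j|$, and let $\Psi[Y_1,Y_2]$ be the average of $\Psi(y_1-y_2)$ over $Y_1\times Y_2$. Define
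$$\lambda_0:=\max_{Y_1,Y_2}\,(\delta_1\delta_2)^\theta\phi_*[Y_1,Y_2],\qquad\lambda:=\max(\lambda_0,1).$$
Then $\phi_*$ is $(\lambda,4m^2)$-spread. Indeed, let $v_j\leq R_j$ be densities, and let $\delta_j(s)$ be the relative density of $\{v_j>s\}$. Decomposing into level sets and using H\"older's inequality gives
$$\phi_*[v_1,v_2]\leq\lambda\prod_{j=1}^2\int_0^{R_j}\delta_j(s)^{1-\theta}\,ds\leq\lambda(R_1R_2)^\theta.$$
If $R_1R_2\leq\exp(\ell^5)$, the hypothesis on $\phi-\phi_*$ then gives
\begin{equation}\label{untrunc}
\phi[v_1,v_2]\leq\phi_*[v_1,v_2]+\eta\leq(1+\eta)\lambda(R_1R_2)^\theta.
\end{equation}

We claim that $\phi_*^j$ is $\big((1+\eta)^{2j}\lambda^j,\,2m-j\big)$-spread for $0\leq j\leq J$. This is clear for $j=0$. To pass from $j$ to $j+1$, we may assume by \eqref{trivial} that $R_1R_2\leq\exp(\ell^5)$. Apply Lemma \ref{step} with $\Psi=\phi_*^j$ and $n=2m-j$. The claim for $j+1$ follows from $\phi_*\leq\phi$, the bound \eqref{untrunc}, and the inequality $1/n+\theta\leq1/(n-1)$.

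Taking $j=J$ and $v_1=v_2=1$, we deduce that $(1+\eta)^2\lambda\geq1.08$. Therefore $\lambda=\lambda_0\geq1.07$.

Let $Y_1,Y_2$ attain the maximum $\lambda_0$, and put $\zeta:=\phi_*[Y_1,Y_2]=\lambda(\delta_1\delta_2)^{-\theta}$. Since $1.07\leq\zeta\leq20V$, we have $\delta_1\delta_2\geq(20V)^{-1/\theta}\geq\exp(-O(\ell^3))$. Apply Lemma \ref{step} once more, with $\Psi=\phi_*$, $n=4m^2$ and $v_j=1_{Y_j}/\delta_j$. Together with \eqref{untrunc}, it gives
$$(\phi_*^2)[Y_1,Y_2]\leq(1+\eta)\zeta(\zeta+\eta)\leq(1+3\eta)\zeta^2.$$
So $\phi_*(y_1-y_2)$ has variance at most $3\eta\zeta^2$ on $Y_1\times Y_2$. By Chebyshev's inequality it is at least $0.98\zeta\geq1.04$, except on a proportion at most $7500\eta<0.008$ of the pairs. This proves Proposition \ref{sift}, and with it Theorems \ref{relative} and \ref{main}.
\end{proof}

\end{document}
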